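# On the Exact Number of Dipole Swings and the Colour Correlations in the Dipole Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A frame independent dipole cascade calls for $k\to k+1$ vertices, which Avsar proposed to build from one splitting and several dipole swings. He conjectured that, apart from states with a three-gluon loop, $N-1$ swings take an $N$-dipole state to any $(N+1)$-dipole state without creating a colour singlet gluon. We determine the minimal number of swings exactly, for any number of emitted gluons. The conjecture follows, together with a complete list of exceptions, which need $N$ swings. We show that the minimal number of swings can always be arranged in three rounds of simultaneous swings, however large $N$ is, and that two rounds are not always enough. Finally, for states containing a quark and for at most one emission, we prove that the minimal number of swings equals the number of gluon exchanges at which a colour structure first appears in the SU($N_c$) colour algebra.

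**Keywords:** Dipole Model, Small-$x$ evolution, Colour flow

## 1. Introduction

At small $x$ and large $N_c$, a hadron can be described as a cascade of colour dipoles [1]. Multiple interactions between two cascades restore unitarity, but the growth of each cascade remains linear. The amplitude therefore depends on the frame in which it is evaluated [2]. In models without transverse dimensions this is cured by letting several dipoles emit coherently [2, 3]. In the full model, the dipole swing [4, 5], a recoupling of the colour lines of two dipoles, gives approximate frame independence in simulations [4].

Avsar [6] related these two ideas. He wrote the toy model evolution in terms of $k\to k+1$ vertices, and proposed to realise such vertices in the full model by a splitting and $k-1$ swings. This requires that the swings can produce every colour correlation. For spatially disconnected dipoles he proved that $N-1$ swings suffice. In a real cascade the dipoles share gluons, and some swings are forbidden because they leave a gluon in a singlet state. For this case he conjectured the same bound, checked it for $N\le7$, and found an exception involving a loop of three gluons.

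In this paper we first find the exact number of swings for every transition. It is

$$
s=N-c+2\max\Big\{v,\Big\lceil \frac{t+v}{2}\Big\rceil\Big\}. \tag{1.1}
$$

Here $c$ counts the cycles of the permutation relating the two states, $t$ the three-gluon loops whose orientation must be reversed, and $v$ the final loops made entirely of new gluons. For one emission this proves the conjecture and identifies all its exceptions.

We then show that the swings need not form a long sequence. They can always be grouped into at most three rounds, where no dipole takes part in more than one swing per round. The bound $N-1$ on the number of successive steps is thus replaced by the optimal constant 3.

Lastly we show that the singlet constraint has an exact counterpart in QCD. In the setting of [6], a colour structure first appears after exactly $s$ gluon exchanges, which fixes its order in $1/N_c$.

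Section 2 recalls the swing and related work. In section 3 we set up the description of a transition and treat disconnected dipoles. Section 4 contains the proof of (1.1) and of the statements about rounds. Gluon exchange is studied in section 5, and we conclude in section 6. Two calculations are left to the appendices.

## 2. The Dipole Swing and Related Approaches

A dipole with colour at $x$ and anticolour at $y$ emits a gluon at $z$ at the rate

$$
\frac{d\mathcal P}{dY}=\frac{\bar\alpha}{2\pi}\,d^2z\,\frac{(x-y)^2}{(x-z)^2(z-y)^2},\qquad \bar\alpha=\frac{\alpha_sN_c}{\pi}. \tag{2.1}
$$

A swing replaces the dipoles $x\to y$ and $x'\to y'$ by $x\to y'$ and $x'\to y$. In [4] it has the weight

$$
P\propto\frac{(x-y)^2(x'-y')^2}{(x-y')^2(x'-y)^2}. \tag{2.2}
$$

If $x$ and $y'$ belong to the same gluon, the swing makes a singlet gluon and (2.2) is infinite. Such swings are excluded.

The swing has since become part of a model for exclusive final states [7]. Other treatments of saturation meet negative probabilities, both for the $2\to1$ vertex [8] and for the evolution of a dense target [9]. We are not aware of later work on the conjecture of [6], but two other lines of work come close to it.

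In graph theory a swing is a swap of two arcs in a directed graph without self-loops. Erdős, Király and Miklós [10] found the swap distance when the reversal of a triangle is admitted as an extra move, counted as two swaps. For our states their formula gives $N-c$, so the case of (1.1) with no emission and $t=0$ is in essence theirs. Greenhill [11] showed that the extra move can be avoided in regular graphs with more than three vertices. The dipole model has no such move, and a separate detour for each triangle gives only $N-c+2t$, which is too weak for the conjecture. The correction term in (1.1) resembles the "hurdles" of Hannenhalli and Pevzner [12], and we borrow their strategy of tracking obstructions alongside cycles.

In soft gluon evolution, Sjödahl [13] derived the action of gluon exchange in the trace basis. Plätzer [14] showed that one exchange changes a colour flow by at most one transposition, and this underlies systematic expansions in $1/N_c$ [15, 16]. That counting says that at least $N-c$ exchanges are needed. It does not say whether the contributions of this order cancel. We will see precisely when they do.

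## 3. The Colour Topology of a Transition

### 3.1 Dipole states and polygons

Consider $r\ge0$ quarks, $r$ antiquarks and some gluons. A quark has a colour end, an antiquark has an anticolour end, and a gluon has one of each. A *state* $\sigma$ is a bijection from colour ends to anticolour ends, and its pairs $x\to y$ are the dipoles. The state is *physical* if it contains no dipole $g\to g$ joining a gluon to itself. It then consists of $r$ open chains and of closed loops with at least two gluons each. The cascade in [6] has $r=1$.

Let $\sigma$ be a physical state with $N$ dipoles, and let $\tau$ be a physical state with the same partons and $m\ge0$ further gluons. We denote by $s(\sigma,\tau)$ the least number of swings in a sequence of swings and $m$ splittings which leads from $\sigma$ to $\tau$ through physical states.

A *round* is a set of allowed swings acting on disjoint pairs of dipoles. The swings of a round can be made simultaneously or in any order. Splittings take place between rounds.

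For each gluon $z$ not yet emitted, we add a *dummy* edge $z\to z$ to $\sigma$. The splitting of $x\to y$ into $x\to z$ and $z\to y$ is then an exchange of partners with this dummy. Both kinds of move thus exchange the partners of two edges, of which at least one is a real dipole.

Now draw the edges of $\sigma$ and $\tau$ on the same set of ends. They form $c$ disjoint *polygons*, corresponding to the cycles of $\sigma^{-1}\tau$. The ends on a polygon of *order* $k$ can be labelled by $i\in\mathbb Z_k$ so that

$$
\sigma:\ x_i\to y_i,\qquad \tau:\ x_i\to y_{i+1}. \tag{3.1}
$$

We call $x_i\to y_i$ "dipole $i$". A polygon of order 1 is a dipole common to both states, and $\sigma=\tau$ exactly when $c=N+m$.

A move on edges of two different polygons joins them into one. A move on the edges $0$ and $u$ of a single polygon cuts it into two polygons, whose $\sigma$-edges are

$$
\{x_0\to y_u;\ 1,\dots,u-1\}\qquad\text{and}\qquad\{x_u\to y_0;\ u+1,\dots,k-1\}. \tag{3.2}
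$$

Exchanging partners on two $\tau$-edges likewise joins or cuts polygons.

A polygon without dummies is *closed* if its $2k$ ends are the ends of $k$ gluons. In that case $x_i$ and $y_{F(i)}$ belong to the same gluon for some permutation $F$ of $\mathbb Z_k$. Since both states are physical,

$$
F(i)\ne i,\ i+1 . \tag{3.3}
$$

Hence $k\ge3$. Two kinds of polygon will be special.

* A *reversed triangle* is a closed polygon of order 3. By (3.3) it is a loop of three gluons which has opposite orientations in $\sigma$ and $\tau$. Their number is $t$.
* A *new loop* is a polygon whose $\sigma$-edges are all dummies. It is a loop of $\tau$ none of whose gluons has been emitted. Their number is $v$.

### 3.2 Spatially disconnected dipoles

We begin with a system without gluons and with $m=0$, so that every swing is allowed. Each swing raises $c$ by at most one, so at least $N-c$ swings are needed.

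This number can be reached in two rounds, by the familiar factorisation of a cycle into two reflections [17]. On a polygon of order $k$, choose $d\in\mathbb Z_k$ and pass through the state

$$
\mu_d:\ x_i\to y_{d-i}. \tag{3.4}
$$

The first round swings the dipoles at $x_i$ and $x_{d-i}$, and the second those at $x_i$ and $x_{d-1-i}$. The equations $2i=d$ and $2i=d-1$ together have two solutions in $\mathbb Z_k$. The number of swings is therefore $(2k-2)/2=k-1$, and the sum over polygons is $N-c$.

When gluons are present, $\mu_d$ may be unphysical. A gluon with ends $x_i$ and $y_j$ on the polygon *blocks* the single value $d=i+j$. We call a polygon *locked* if all $k$ values are blocked. An unlocked polygon can still be resolved as above.

## 4. Generating Arbitrary Correlations with the Fewest Swings

We exclude a system consisting of only three gluons with $m=0$, since no swing is possible there.

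**Result 1.** *For all other physical $\sigma$ and $\tau$,*

$$
s(\sigma,\tau)=N-c+2h,\qquad h=\max\Big\{v,\Big\lceil\frac{t+v}{2}\Big\rceil\Big\}. \tag{4.1}
$$

*The minimum is attained by making the $m$ splittings first, in any prescribed order of the new gluons, and then at most three rounds of swings.*

For the proof we follow the quantity

$$
\Phi=N+m-c+2h. \tag{4.2}
$$

The number $N+m$ is fixed, while $c$ and $h$ are evaluated between the current state and $\tau$. At the end of the process $\Phi=0$.

### 4.1 The lower bound

Suppose a move cuts a polygon. This polygon is not a reversed triangle, because any swing between two dipoles of a three-gluon loop makes a singlet. It is not a new loop, because every move involves a real dipole. Hence $t$ and $v$ do not decrease, and $\Phi$ decreases by at most one.

Suppose instead that the move joins two polygons, so that $c$ decreases by one. At most one of the two is a new loop. Thus $v$ decreases by at most one and $t+v$ by at most two, so $h$ decreases by at most one. Again $\Phi$ decreases by at most one.

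At least $\Phi$ moves are therefore needed. Exactly $m$ of them are splittings, which gives $s\ge N-c+2h$.

### 4.2 The splittings

We show that any gluon $z$ can be emitted so that $\Phi$ decreases by one.

First assume that $z$ is not on a new loop. Follow the colour flow of $\tau$ backwards from $z$ to the first parton $p$ which already exists, and emit $z$ from the dipole leaving $p$. The gluons passed on the way all carry dummies. The dipole leaving $p$ and the dummy of $z$ therefore lie on one polygon, which is neither a reversed triangle nor a new loop.

The splitting cuts this polygon in two. One piece has $p\to z$ as its only real dipole. The other contains the colour end of $z$ but not its anticolour end. Neither piece is a reversed triangle or a new loop. So $c$ increases by one and $h$ is unchanged.

Next assume that $z$ is on a new loop. Emit it from a dipole of a reversed triangle if there is one, and otherwise from any dipole. Two polygons are joined, and the result contains both real dipoles and a dummy. Thus $c$ and $v$ decrease by one, and so does $t$ if it was positive. In both cases $h$ decreases by one, and $\Phi$ changes by $1-2=-1$.

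After all emissions we have $v=0$ and

$$
\Phi=\sum_{\text{polygons}}(k-1)+2\lceil t/2\rceil . \tag{4.3}
$$

### 4.3 Three rounds of swings

It remains to finish with (4.3) swings in three rounds. Whether a dipole is allowed depends only on its two ends, so different polygons can be treated in parallel. Unlocked polygons are resolved by (3.4).

*Locked polygons have odd order.* To block $k$ values one needs $k$ gluons with both ends on the polygon. A locked polygon is thus closed, and $i\mapsto i+F(i)$ is a bijection. Summing over $i$ gives $2\sum i\equiv\sum i$, that is $k(k-1)/2\equiv0 \pmod k$. Hence $k$ is odd. This is Euler's classical argument on complete mappings of cyclic groups (see [18]).

*Locked polygons with $k\ge5$.* Suppose that $F(i+1)\ne i$ for some $i$. The swing of dipoles $i$ and $i+1$ is then allowed. It creates the final dipole $x_i\to y_{i+1}$ and leaves a polygon of even order $k-1$, which takes two more rounds.

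Otherwise $F(i)=i-1$ for all $i$. Let $\tau'$ be $\tau$ with $x_0\to y_1$, $x_1\to y_2$ replaced by $x_0\to y_2$, $x_1\to y_1$. This state is physical, since $-1\ne2$ in $\mathbb Z_k$. Between $\sigma$ and $\tau'$ the polygon has even order $k-1$. We reach $\tau'$ in two rounds and $\tau$ in a third. In both cases $k-1$ swings are used.

*Pairs of triangles.* Take two polygons of the same order $k$, at least one of them closed, and mark the ends of the second by primes. The state

$$
x_i\to y'_{-i},\qquad x'_i\to y_{-i} \tag{4.4}
$$

is physical, because no gluon has an end on each polygon. It is reached from $\sigma$ by swinging the dipoles at $x_i$ and $x'_{-i}$. From it, $\tau$ is reached by swinging the dipoles at $x_i$ and $x'_{-i-1}$. This takes two rounds and $2k$ swings. For two reversed triangles the count is $6=2+2+2$, as required by (4.3).

*The last triangle.* If $t$ is odd, one triangle is left over. For $r\ge1$, use the first round to swing one of its dipoles with a dipole on a polygon containing a quark. This is allowed since the triangle is closed. If that polygon had order $k$, the joined polygon has order $k+3$ and is not closed. It is resolved in two more rounds. The count is $1+(k+2)=(k-1)+2+2$, again as required. The case $r=0$ is treated in appendix A.

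This completes the proof of Result 1.

### 4.4 The $N\to N+1$ evolution

For $m=1$ we have $v=0$. The polygon through the new gluon is not a reversed triangle, so $c\ge t+1$. Inserting this in (4.1) settles the conjecture of [6].

**Result 2.** *One splitting and at most $N-1$ swings lead from $\sigma$ to $\tau$, unless $t$ is odd and $c=t+1$. In that case exactly $N$ swings are needed.*

A reversed triangle is thus not enough to violate the bound. There must be an odd number of them, and all the remaining dipoles must form a single polygon.

Dipoles common to $\sigma$ and $\tau$ contribute equally to $N$ and to $c$. Result 2 therefore also holds with $N$ replaced by the number $k$ of dipoles actually removed, if $c$ counts only polygons of order at least two. In particular, a $k\to k+1$ transition described by a single polygon takes exactly $k-1$ swings.

Two examples were examined in [6]. In its notation, where 0 stands for the $q\bar q$ pair, the transition $(0)(1\,2\,3)\to(0\,4)(1\,3\,2)$ has $N=4$, $c=2$ and $t=1$, so $s=4$. The analogous transition with two triangles has $N=7$, $c=3$ and $t=2$, so $s=6$. Both values agree with the sequences reported there. The general estimate of $N+1$ swings given in [6] for the exceptional states can be lowered to $N$.

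For $r\ge1$, the bound $N-1$ is attained from every initial state. To see this, arrange the $N$ dipoles and the dummy in a uniformly random cyclic order, and define $\tau$ by (3.1). Then $c=1$. Each of the $N-r$ old gluons is a singlet in $\tau$ with probability $1/N$, and the new gluon never is. The mean number of singlets is less than one, so some such $\tau$ is physical, and it has $s=N-1$.

Adding a reversed triangle to this construction gives an exceptional transition. For $r=1$, the largest value of $s$ is therefore $N-1$ when $N\le3$, and $N$ when $N\ge4$.

### 4.5 When two rounds are enough

We now allow any number of swings, and ask when the third round can be avoided.

**Result 3.** *For $m=0$, at most two rounds are needed if and only if there is no $k$ for which the polygons of order $k$ are odd in number and all locked.*

If the condition holds, each locked polygon can be paired with another polygon of the same order. We use (4.4) on the pairs and (3.4) on the rest. Such pairings of cycles also appear in two-step routing on graphs [19].

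Conversely, two rounds give $\tau=\sigma\alpha\beta$, where $\alpha$ and $\beta$ are involutions of the colour ends. The permutation $\rho=\sigma^{-1}\tau=\alpha\beta$ maps $x_i$ to $x_{i+1}$ and satisfies $\alpha\rho\alpha=\rho^{-1}$. Hence $\alpha$ permutes the polygons of each order. If those of order $k$ are odd in number, it maps one of them to itself, and acts on it as $x_i\mapsto x_{d-i}$. The intermediate state is then (3.4), which is unphysical if the polygon is locked. This proves Result 3.

Reversing a loop with any odd number $k$ of gluons gives a locked polygon, since then $F(i)=i+(k+1)/2$. The obstruction found for the triangle thus persists for all odd loops. For $k\ge5$ it costs an extra round but no extra swing.

It follows that three rounds are needed in the $N\to N+1$ evolution for every $N\ge11$. Let $\sigma$ consist of an open chain and two loops with three and seven gluons. Let $\tau$ arise by splitting one dipole of the chain and reversing both loops.

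In any process leading from $\sigma$ to $\tau$ we may assume that the splitting comes first. Indeed, if $z$ is emitted later from the dipole leaving $p$, we can emit it next to $p$ at the start, and let its colour end replace that of $p$ in the earlier swings.

The polygon through $z$ initially has order 2. If the splitting does not involve the seven-gluon loop, that loop remains the only polygon of order 7. If it does, the triangle remains the only polygon of order 3. Either way Result 3 excludes two rounds.

## 5. Gluon Exchange at Finite $N_c$

### 5.1 Colour operators

Normalise the SU($N_c$) generators by $\mathrm{Tr}\,\lambda^a\lambda^b=\delta^{ab}$. To a physical state we associate the tensor $|\sigma\rangle$, formed by multiplying the generators of the gluons along each chain and taking a trace around each loop. At large $N_c$ these tensors are linearly independent and, for given partons, have asymptotically equal norms.

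The colour charge $\mathbf T_i^a$ inserts $\lambda^a$ in the dipole leaving parton $i$, and $-\lambda^a$ in the dipole entering it. Emission of $z$ and exchange of a gluon are described by

$$
E(\phi)=\sum_i\phi_i\,\mathbf T_i^{a_z},\qquad H(\Omega)=\sum_{i<j}\Omega_{ij}\,\mathbf T_i\cdot\mathbf T_j ,
$$

with weights $\phi_i$ and $\Omega_{ij}=\Omega_{ji}$ independent of $N_c$. The operator $E$ splits the dipole $x\to y$ with weight $\phi_x-\phi_y$.

For $H$ we use the Fierz identity $\lambda^a_{ij}\lambda^a_{kl}=\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}/N_c$. Two insertions in the same dipole give a multiple of $|\sigma\rangle$. Insertions in different dipoles give their swing, plus a multiple of $|\sigma\rangle$. A forbidden swing produces the factor $\mathrm{Tr}\,\lambda^a=0$. Thus, as in [13, 14],

$$
H(\Omega)|\sigma\rangle=D|\sigma\rangle+\sum_{\text{allowed swings}}\big(\Omega_{xx'}+\Omega_{yy'}-\Omega_{xy'}-\Omega_{x'y}\big)|\sigma'\rangle . \tag{5.1}
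$$

Here $D=O(N_c)$, and $\sigma'$ is obtained by swinging $x\to y$ with $x'\to y'$. These rules define the coefficients below for every $N_c$.

**Result 4.** *Let $r\ge1$ and $m\le1$. Act on $|\sigma\rangle$ with $m$ emission operators and $\ell$ exchange operators, each with its own weights. In any ordering, the coefficient of $|\tau\rangle$ vanishes for $\ell<s(\sigma,\tau)$ and is $O(N_c^{\ell-s})$ otherwise. For $\ell=s$, with the emission first, it is independent of $N_c$ and nonzero for generic weights.*

Each exchange comes with a factor $\alpha_s=\pi\bar\alpha/N_c$. At fixed $\bar\alpha$, the structure $\tau$ is therefore suppressed by $N_c^{-s}$ in the amplitude. For example, reversing a triangle in the presence of a $q\bar q$ dipole requires only two transpositions, but it first occurs at order $N_c^{-4}$.

The vanishing and the upper bound follow from (5.1), since at least $s$ of the exchanges must act as swings. For $\ell=s$ the coefficient $K(\sigma,\tau)$ is a sum over the shortest sequences of moves. It is a polynomial in the weights, and its terms have both signs. We must show that it is not identically zero.

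### 5.2 Isolating the last swing

The swings leading to $\tau$ are labelled by pairs $\{x,x'\}$ of colour ends whose partons are not joined by a dipole of $\tau$. By (5.1) their weights are

$$
\Omega_{xx'}+\Omega_{\tau(x)\tau(x')}-\Omega_{x\tau(x)}-\Omega_{x'\tau(x')} . \tag{5.2}
$$

In two cases we can choose $\Omega$ so that (5.2) is nonzero for the given pair only.

**(a)** The end $x$ is a quark, and $x'$ lies on a closed loop of $\tau$. Take $\Omega$ supported on $\{x,x'\}$. The last three terms of (5.2) then vanish for every pair.

**(b)** Both $x$ and $x'$ lie on loops of $\tau$ of odd length, possibly the same loop. The pairs $Q_n=\{\tau^n(x),\tau^n(x')\}$ have an odd period $L$, and none of them is joined by a dipole. Put $\Omega(Q_n)=(-1)^n$ for $n=1,\dots,L$, and $\Omega=0$ on all other pairs. Then (5.2) equals $-2$ for $Q_L=\{x,x'\}$ and vanishes for all other pairs.

Let $\mu$ be the state before the isolated swing, and suppose that $s(\sigma,\mu)=s(\sigma,\tau)-1$. With this $\Omega$ in the last factor, $K(\sigma,\tau)$ is a nonzero multiple of $K(\sigma,\mu)$. We may then replace $\tau$ by $\mu$.

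If $t\ge2$, apply (b) to two reversed triangles. If $t=1$, apply (a) to a quark and the triangle. In each case two polygons are joined and $\lceil t/2\rceil$ decreases by one, so $s$ decreases by one. By repetition we may assume that $t=0$.

Next consider a closed polygon of odd order $k\ge5$ with $F(i)=i+j$ for all $i$. On it, $\tau$ maps the gluon $x_i$ to the gluon $x_{i+1-j}$, so its loops have odd length. Apply (b) to $x_0$ and $x_u$, with $u\ne0,\pm(1-j)$. The polygon is cut into pieces with labels $1,\dots,u$ and $u+1,\dots,k$. Neither piece is closed, since no proper interval of $\mathbb Z_k$ is invariant under a nonzero shift. Thus $t$ stays zero and $s$ decreases by one. We may assume that no such polygon is present.

### 5.3 The remaining polygons

Now $s=N-c$, so every move in a shortest sequence cuts a polygon. Use the same $\Omega$ in all remaining factors. Moves on different polygons can be interleaved freely, and so

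$$
K(\sigma,\tau)=\frac{s!}{\prod_C s_C!}\prod_C P_C . \tag{5.3}
$$

Here $s_C$ is the number of swings on the polygon $C$, and $P_C$ is the sum of the weights of its shortest sequences. A product of nonzero polynomials is nonzero. It is therefore enough to find, for each $C$ separately, weights with $P_C\ne0$.

Choose a parton $g$, the *pivot*. Put $\Omega_{gp}=\psi(p)$, and $\Omega=0$ on pairs not containing $g$. For a dipole $b=(x\to y)$ write $\Delta_b=\psi(x)-\psi(y)$. The dipole leaving $g$ swings with $b$ with weight $\Delta_b$, and the dipole entering $g$ does so with weight $-\Delta_b$. All other swings have weight zero.

Any piece cut off without an end of $g$ can no longer change, and must have order 1. If $x_0$ is the only end of $g$ on a polygon, (3.2) then forces its dipole to swing successively with $k-1,k-2,\dots,1$. For $y_0$ the forced order is $1,2,\dots,k-1$. We call such a sequence a *fan*; a similar construction is used in [10]. Its swings are allowed, since each dipole created is either final or joins $g$ to another parton.

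*The polygon has no dummy and is not closed.* Choose as pivot a parton with only one end on $C$. The fan is the only contribution, and $P_C=\pm\prod_{b\ne0}\Delta_b\ne0$.

*The polygon contains the dummy of $z$.* Label the dummy by 0 and the real dipoles by $1,\dots,k$, and take $g=z$. Emission from dipole $u$ leaves two fans, with $u-1$ and $k-u$ swings. Choosing $\phi_p=\psi(p)^2$, we obtain

$$
P_C=\prod_{b=1}^k\Delta_b\ \sum_{u=1}^k(-1)^{k-u}\binom{k-1}{u-1}\big[\psi(x_u)+\psi(y_u)\big]. \tag{5.4}
$$

The sum vanishes identically only if each $x_u$ belongs to the same gluon as some $y_{u'}$ with the opposite coefficient. This requires $k$ even and $u'=k+1-u$. But then $x_{k/2}\to y_{k/2+1}$ is a singlet in $\tau$, which is impossible.

*The polygon is closed, with $k\ge4$.* In appendix B we show that the pivot $x_0$ gives a nonzero sum unless $F(1)=F(0)\pm1$. We also show that the sum is nonzero if $k$ is even and $F(1)=F(0)+1$.

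Suppose that $P_C\equiv0$. Since any gluon can be the pivot, $F(i+1)=F(i)\pm1$ for all $i$. The sign cannot vary, because $F$ is injective. If $F(i)=j-i$, then (3.3) fails, since $j=2i$ or $j=2i+1$ for some $i$. If $F(i)=j+i$, even $k$ is excluded by appendix B and odd $k$ by section 5.2. Hence $P_C\not\equiv0$, and Result 4 is proved.

## 6. Conclusions

The proposal in [6] to generate multi-dipole vertices by swings rested on a conjecture about which colour states can be reached. We have replaced it by the exact formula (4.1), valid for any numbers of quarks and emitted gluons. For one emission, $N-1$ swings suffice except when an odd number of triangles is reversed and everything else forms one polygon. Those transitions need $N$ swings.

The total number of swings grows with $N$, but the number of successive steps does not. A shortest process can always be arranged so that each colour end is recoupled by a swing at most three times, and three rounds are sometimes necessary.

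In the $N\to N+1$ evolution of a system containing a quark, the colour structures generated by at most $\ell$ gluon exchanges are exactly those reachable with at most $\ell$ swings. The exceptional transitions are thus a property of the SU($N_c$) colour algebra itself.

These results concern colour topologies and colour factors. Result 4 is a statement about generic weights, and particular kinematic weights may produce further cancellations. We have not determined rates for the $k\to k+1$ vertices, and we make no claim that rates giving exact frame independence exist.

## A. The Last Triangle in a State without Quarks

We complete section 4.3 for $r=0$ and odd $t$. It is enough to absorb the last triangle, in one round, into a polygon which is not locked. Number the ends consecutively around a polygon. Two gluons then block the same value of $d$ when the positions of their ends have the same sum modulo twice the order.

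Suppose there is a polygon $C$, of order $k$, which is not a reversed triangle. Join the triangle to $C$ by one swing. If $C$ is not closed, neither is the result.

If $C$ is closed, let the ends of the triangle occupy positions $0,\dots,5$ and those of $C$ positions $6,\dots,2k+5$. The gluons of the triangle have sums 3, 5 and 7. Take a gluon of $C$ with ends at $6+a$ and $6+a+\delta$, where $\delta$ is odd and $3\le\delta\le2k-3$.

By choosing which dipole of $C$ takes part in the swing, we can give $a$ any value of a fixed parity between $0$ and $2k-1-\delta$. We can therefore arrange that

$$
a-\tfrac12(2k-1-\delta)\in\{-1,0,1\}.
$$

The sum $12+2a+\delta$ is then 3, 5 or 7 modulo $2k+6$. Two gluons block the same value, so the joined polygon is not locked. The count of swings is as in section 4.3.

If all polygons are reversed triangles, then $t\ge3$, since the three-gluon system was excluded. In the first round, join two triangles to two different dipoles of a third. On the resulting polygon of order 9, the two triangles occupy positions $0,\dots,5$ and $8,\dots,13$. Their sums are $3,5,7$ and $1,3,5$ modulo 18, so the polygon is not locked. The total is $2+8=10$ swings, in agreement with (4.3). The other triangles are treated in pairs.

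## B. The Weight of a Closed Polygon

Let the pivot have ends $x_0$ and $y_j$, where $j=F(0)$ and $2\le j\le k-1$. Put $k_1=k-1-j$ and $k_2=j-1$, so that $k_1+k_2=k-2$. Each contributing swing involves exactly one of the two dipoles attached to the pivot, since a swing between these two is forbidden.

While $x_0$ and $y_j$ lie on one polygon, (3.2) shows that a swing either cuts off a final dipole or separates these two ends. Swings of the first kind use the dipoles $k-1,k-2,\dots$ from $x_0$, and $j+1,j+2,\dots$ from $y_j$. The separating swing uses a dipole $u$ with $1\le u\le k_2$. After it, both ends complete their fans.

Suppose that $x_0$ makes the separating swing, after $i$ earlier swings, with $0\le i\le k_1$. This creates the dipole $e=(x_u\to y_{-i})$. The two ends swing with the following dipoles, in order:

$$
\begin{aligned}
x_0:&\quad k-1,\dots,k-i;\ \ u;\ \ u-1,\dots,1,\\
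y_j:&\quad j+1,\dots,k-i-1;\ \ e;\ \ u+1,\dots,j-1 .
\end{aligned}
$$

The two lists may be interleaved in any way in which $u$ precedes $e$. Each interleaving has the weight

$$
(-1)^{k-1-i-u}\,\big[\psi(x_u)-\psi(y_{-i})\big]\prod_{b\ne0,j}\Delta_b . \tag{B.1}
$$

Only $e$ can be a singlet. In that case (B.1) vanishes, so such terms may be kept in the sum.

To count the interleavings, assign a time in $[0,1]$ to each of the $k-1$ swings, with $\xi$ for $u$ and $\eta$ for $e$. Their number is

$$
M(i,u)=(k-1)!\int_{0<\xi<\eta<1}\!\!d\xi\,d\eta\ \frac{\xi^i(1-\xi)^{u-1}\,\eta^{k_1-i}(1-\eta)^{k_2-u}}{i!\,(u-1)!\,(k_1-i)!\,(k_2-u)!}.
$$

Define $\epsilon_n=(-1)^{k-n}\binom{k-2}{n}$. By the binomial theorem and Euler's beta integral, the coefficient of $\psi(x_u)$ is

$$
\sum_i(-1)^{k-1-i-u}M(i,u)=(-1)^{k-1-u}(k-1)!\int\frac{(\eta-\xi)^{k_1}(1-\xi)^{u-1}(1-\eta)^{k_2-u}}{k_1!\,(u-1)!\,(k_2-u)!}=\epsilon_{u-1},
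$$

and that of $\psi(y_{-i})$ is

$$
-\sum_u(-1)^{k-1-i-u}M(i,u)=(-1)^{k_1-i}(k-1)!\int\frac{(\eta-\xi)^{k_2-1}\,\xi^i\,\eta^{k_1-i}}{(k_2-1)!\,i!\,(k_1-i)!}=\epsilon_{k_2+i}.
$$

Both integrals run over the same region as before.

The sequences in which $y_j$ makes the separating swing follow from the reflection $x_i\leftrightarrow y_{j-i}$. This preserves (3.1) and the rules for the weights, and multiplies $\prod_{b\ne0,j}\Delta_b$ by $(-1)^k$. Altogether $P_C=\Lambda\prod_{b\ne0,j}\Delta_b$, with

$$
\Lambda=\sum_{n=0}^{k_2-1}\epsilon_n\big[\psi(x_{n+1})+(-1)^k\psi(y_{j-1-n})\big]+\sum_{n=k_2}^{k-2}\epsilon_n\big[\psi(y_{j-1-n})+(-1)^k\psi(x_{n+1})\big]. \tag{B.2}
$$

Consider the gluon with colour end $x_1$. Its anticolour end is $y_{j-1-n}$, where $F(1)=j-1-n$ and $0\le n\le k-2$. Its total coefficient in (B.2) is

$$
(-1)^k\pm\binom{k-2}{n}.
$$

This can vanish only for $n=0$ or $n=k-2$, that is, only if $F(1)=F(0)\pm1$. For $n=k-2$, which means $F(1)=F(0)+1$, the coefficient is $(-1)^k+1$ and is nonzero for even $k$. These are the two statements used in section 5.3.
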